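\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks, citecolor=blue, linkcolor=blue]{hyperref}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\renewcommand{\k}{\mathrm{k}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\El}{El}
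\DeclareMathOperator{\ch}{char}

\title[Decomposition groups generated by quadratic maps]{Decomposition groups generated by\\ elementary quadratic transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Dec(X)$ be the group of plane Cremona maps preserving an irreducible curve $X$ which is Cremona equivalent to a line. In characteristic zero, we show that $\Dec(X)$ is generated by linear and elementary quadratic maps if and only if $X$ has degree $\leq3$ or is a quartic with exactly two cusps. For rational cubics we decide the question in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries}

The ground field $\k$ is algebraically closed and all curves are irreducible. A quadratic Cremona map is \emph{elementary} if none of its three base points is infinitely near. A \emph{cusp} is any singular point with a single branch. A plane curve is \emph{rectifiable} if some Cremona map sends it birationally onto a line.

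\begin{definition}
The \emph{decomposition group} $\Dec(X)$ of $X\subset\PP^2$ consists of the elements of $\Bir(\PP^2)$ which send $X$ birationally onto itself. Its linear elements form the group $\Aut(\PP^2,X)$. We write $\El(X)$ for the subgroup generated by $\Aut(\PP^2,X)$ and all elementary quadratic maps in $\Dec(X)$.
\end{definition}

Our subject is the equality $\Dec(X)=\El(X)$, which is the Noether--Castelnuovo Theorem for the pair $(\PP^2,X)$. The linear generators are redundant as soon as $\Dec(X)$ contains one elementary quadratic map.

\subsection{Motivation}

\subsubsection{Curves of degree $\leq3$}

The equality was proved for smooth cubics by Pan~\cite[Theorem~1.4]{Pan}, and for lines by Hed\'en--Zimmermann~\cite{HZ}, in answer to a question of Blanc--Pan--Vust~\cite{BPV}. Ducat--Hed\'en--Zimmermann deduced the following statement, on which we will rely.

\begin{theorem}[{\cite[Theorem 2]{DHZ}}]\label{conicTheorem}
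In any characteristic, the decomposition group of a smooth conic is generated by the elementary quadratic maps which it contains.
\end{theorem}

Their Theorem~3 asserts the same for rational cubics when $\ch\k\neq2$. Maps which are automorphisms near the cusp of a cuspidal cubic had been treated earlier by Uehara~\cite[Proposition~2.11]{Ueh}. For the cuspidal cubic, it is left open in \cite[\S~4.3]{DHZ} whether countably many elementary quadratic maps suffice, together with the linear ones.

\subsubsection{Curves of higher degree}

By \cite[Proposition~5.2]{DHZ}, the equality fails for the rectifiable curves
\[ X_d=V(x^d-y^{d-1}z) \]
when $d\geq4$. This leaves the problem of deciding whether it holds for any rectifiable curve of degree $\geq4$, and if so for which ones.

\subsection{Main results}

We solve this problem in characteristic zero.

\begin{theorem}\label{mainTheorem}
Suppose that $\ch\k=0$. Let $X\subset\PP^2$ be a curve of degree $\geq4$ for which $\Dec(X)$ is not finitely generated. Then $\Dec(X)=\El(X)$ if and only if $X$ is a rational quartic with exactly two cusps, i.e.\ a quartic with singularities $A_1+2A_2$ or $A_2+A_4$.
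\end{theorem}

The hypothesis holds for every rectifiable curve, since then $\Dec(X)$ surjects onto $\PGL_2(\k)$. Thus $4$ is the largest degree of a rectifiable curve with $\Dec(X)=\El(X)$. The quartics which occur form a one-parameter family.

For cubics we determine exactly how the answer depends on the characteristic.

\begin{theorem}\label{cubicTheorem}
Let $X\subset\PP^2$ be a rational cubic. Then $\Dec(X)=\El(X)$, unless $\ch\k\in\{2,3\}$ and $X$ is projectively equivalent to $X_3$. Moreover:
\begin{enumerate}
\item If $\ch\k=2$, then $\Dec(X_3)\neq\El(X_3)$, but $\Dec(X_3)$ is generated by its elements of degree $\leq2$.
\item If $\ch\k=3$, then $\Dec(X_3)$ is generated by its elements of degree $\leq3$, but not by those of degree $\leq2$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (2) is a counterexample to \cite[Theorem~3]{DHZ} as stated. The proof there assumes that all cuspidal cubics are projectively equivalent, whereas there are two classes in characteristic~$3$. This has no bearing on Theorem~\ref{conicTheorem}.
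\end{remark}

On the way to Theorem~\ref{mainTheorem} we answer the question of \cite[\S~4.3]{DHZ} in characteristic zero.

\begin{theorem}\label{twoTheorem}
Suppose that $\ch\k=0$ and let $X$ be a cuspidal cubic. Then $\Dec(X)$ is generated by $\Aut(\PP^2,X)\simeq\G_m$ and two elementary quadratic maps. One quadratic map is never enough.
\end{theorem}

We prove Theorem~\ref{cubicTheorem} in \S~\ref{cubicSection}. In \S~\ref{conicSection} we find a small generating set for the decomposition group of a conic, which gives Theorem~\ref{twoTheorem}. In \S~\ref{quarticSection} we obtain these generators from the quadratic maps of a quartic with two cusps, and in \S~\ref{higherSection} we exclude all other curves.

\begin{remark}
In degree $\geq4$ we do not classify the curves in positive characteristic, nor those for which the non-elementary quadratic maps would complete a generating set.
\end{remark}

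\section{Two criteria}\label{criteriaSection}

We fix the conic $C=V(xz-y^2)$ and refer to its point $(t^2:t:1)$ by the parameter $t$. Restriction to $C$ identifies $\Aut(\PP^2,C)$ with $\PGL_2$.

Two standard facts will be used throughout. First, let $\phi,\psi$ be elementary quadratic maps. Then $\deg\phi\psi^{-1}\leq3$ if they share a base point, and $\deg\phi\psi^{-1}\leq2$ if they share two. If they have four base points in total, no three collinear, then $\phi\psi^{-1}$ is an elementary quadratic map.

Second, let $\phi\in\Dec(X)$ be quadratic. The multiplicities $(m_1,m_2,m_3)$ of $X$ at its base points add up to $\deg X$, and we call them the \emph{type} of $\phi$. The pencil of lines through a proper base point is sent to the pencil of lines through a base point of $\phi^{-1}$, at which $X$ has the same multiplicity.

\subsection{A criterion for generation}

This subsection adapts \cite[Propositions~2.2 \& 3.5]{DHZ}.

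\begin{lemma}\label{noTangent}
In any characteristic, $\Dec(C)$ is generated by elementary quadratic maps which contract no tangent line of $C$.
\end{lemma}

\begin{proof}
By Theorem~\ref{conicTheorem} it suffices to factor an elementary map $\tau$ with base points $P,P'\in C$ and $R\notin C$. Projection from $P$ and $P'$ gives a birational map $\PP^2\dashrightarrow C\times C$ which sends $C$ to the diagonal. Its inverse is the projection of this quadric from $(P',P)$. The map $\tau$ passes from this projection to the projection from the image $(\alpha,\beta)$ of $R$, and it contracts a tangent line exactly when $\alpha=P$ or $\beta=P'$.

Hence the passage between the projections from two points is elementary and contracts no tangent line whenever their four coordinates are distinct. Now factor $\tau$ through the projection from a general point.
\end{proof}

For a rational cubic $X$, let $\Phi_X$ be the set of elementary quadratic maps sending $C$ onto $X$.

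\begin{proposition}\label{criterion}
A subgroup $H\subset\Dec(X)$ is equal to $\Dec(X)$ if the following hold:
\begin{enumerate}
\item[(A)] For each $\tau$ as in Lemma~\ref{noTangent} there is $\psi\in\Phi_X$ with $\psi\tau^{-1}\in\Phi_X$.
\item[(B)] $\phi\psi^{-1}\in H$ for all $\phi,\psi\in\Phi_X$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (B), the subgroup $\psi^{-1}H\psi\subset\Dec(C)$ is independent of $\psi\in\Phi_X$ and contains every $\phi^{-1}\psi$. By (A), it contains the generators $\tau=(\psi\tau^{-1})^{-1}\psi$.
\end{proof}

\subsection{An obstruction}

The Cremona group acts on the Picard--Manin lattice, the direct limit of the Picard groups of all blowups of $\PP^2$. A basis consists of the class $\ell$ of a line and the classes $e_p$ of all proper or infinitely near points $p$.

\begin{lemma}\label{noClass}
If $\ch\k\neq2$ and $X$ is rectifiable, then $\Dec(X)$ fixes no nonzero class. In particular it preserves no pencil of lines.
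\end{lemma}

\begin{proof}
We may take $X=C$. Since $\Aut(\PP^2,C)$ has no finite orbit in $\PP^2$, a fixed class is a multiple of $\ell$. A quadratic map does not fix $\ell$.
\end{proof}

\section{The decomposition group of a rational cubic}\label{cubicSection}

All nodal cubics are projectively equivalent. Parametrise a cuspidal cubic with its cusp at $t=\infty$. There is a constant $e$ such that three smooth points are collinear exactly when $t_1+t_2+t_3=e$, and $e$ determines the cubic up to projective equivalence. An affine change of parameter replaces $e$ by $\lambda e+3\mu$. So every cuspidal cubic is equivalent to $X_3$, which has $e=0$, except that in characteristic $3$ those with $e\neq0$ form a second class.

A quadratic map with base points $P\in C$ and $Q,R\notin C$ sends $C$ to a cubic, which is cuspidal exactly when $\overline{QR}$ is tangent to $C$. In that case choose coordinates with $Q=(q:1:0)$ and $R=(r:1:0)$, and let $p$ be the parameter of $P$. A general conic through $Q$ and $R$ meets $C$ in four points with sum $q+r$. Therefore
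\begin{equation}\label{eFormula}
e=q+r-p.
\end{equation}

\subsection{Proof of the generation statements in Theorem~\ref{cubicTheorem}}

Let $H$ be generated by the elements of degree $\leq2$ in case (1), by those of degree $\leq3$ in case (2), and let $H=\El(X)$ otherwise. We check the hypotheses of Proposition~\ref{criterion}, following \cite[\S~4.1]{DHZ} but keeping track of \eqref{eFormula}.

\subsubsection{Proof of statement (A)}

Let $P,P'\in C$ and $R\notin C$ be the base points of $\tau$. We need $\psi\in\Phi_X$ with base points $P,R,S$ such that no three of $P,P',R,S$ are collinear.

Not every line through $R$ is tangent to $C$, so if $X$ is nodal we take $S$ general. If $X$ is cuspidal, choose a tangent line through $R$. It misses $P$ and $P'$, and outside case (2) a general point $S$ on it will do.

In case (2), formula \eqref{eFormula} tells us to take $S=(p-r:1:0)$. This equals $R$ only if $p=-r$, and lies on $\overline{PP'}$ only if $P'$ has parameter $-r$. Neither happens, because the tangent at $-r=r/2$ passes through $R$.

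\subsubsection{Proof of statement (B)}

It suffices to join the base points $(P,Q,R)$ of a given element of $\Phi_X$ to those of a general element, $(P',Q',R')$, by a chain in $\Phi_X$ whose successive quotients lie in $H$.

\emph{The nodal case.} Use
\[ (P,Q,R),\ (P,Q,R'),\ (P,Q',R'),\ (P',Q',R'). \]
As $\overline{QR}$ is not tangent to $C$, neither is a general line through $Q$, even in characteristic $2$. So these triples come from $\Phi_X$, and each quotient is elementary.

\emph{The cuspidal case, $\ch\k\neq2$.} Let $S$ be the intersection of the tangents through $Q$ and $Q'$ other than $\overline{QR}$ and $\overline{Q'R'}$. Outside case (2), use
\[ (P,Q,R),\ (P',Q,R),\ (P',Q,S),\ (P',Q',S),\ (P',Q',R'). \]
Since $P'$ is general, the intermediate cubics have $e\neq0$ and each quotient is elementary. In case (2), use
\[ (P,Q,R),\ (P_1,Q,S),\ (P_2,Q',S),\ (P',Q',R'), \]
where $P_1,P_2$ are chosen by \eqref{eFormula} to make $e=0$. Each quotient has degree $\leq3$.

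\emph{The cuspidal case, $\ch\k=2$.} The tangents of $C$ are the lines through one point $O\notin C$. Label the points so that $Q\neq O$, and use
\[ (P,Q,R),\ (P',Q,R),\ (P',Q,O),\ (P',Q',O),\ (P',Q',R'). \]
Each quotient has degree $\leq2$. \qed

\subsection{The exception in characteristic 3}

\begin{lemma}
If $\ch\k=3$, the elements of degree $\leq2$ do not generate $\Dec(X_3)$.
\end{lemma}

\begin{proof}
Suppose that the cusp is not a base point of a quadratic map $\phi\in\Dec(X_3)$. Then the base points are smooth points $t_1,t_2,t_3$ of $X_3$, with repetitions for infinitely near points. They are not collinear, so $\phi(X_3)$ has $e=-(t_1+t_2+t_3)\neq0$, a contradiction.

Hence every element of degree $\leq2$ preserves the pencil of lines through the cusp, and Lemma~\ref{noClass} applies.
\end{proof}

\subsection{The exception in characteristic 2}

The next lemma completes the proof of Theorem~\ref{cubicTheorem}.

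\begin{lemma}
If $\ch\k=2$ and $X=X_3$, there is a linear representation $W$ of $\Dec(X)$ with a line which is preserved by $\El(X)$ but not by $\Dec(X)$.
\end{lemma}

\begin{proof}
\emph{The representation.} Let $\Gamma\simeq\PP^1$ be the normalisation of $X$. Second derivatives vanish in characteristic $2$, so the divergence $f\partial_t\mapsto f'$ is independent of the local coordinate. It maps the tangent sheaf $T_\Gamma$ onto the sheaf of squares $\mathcal S\subset\cO_\Gamma$. We have $H^0(\mathcal S)=\k$ and $H^1(\mathcal S)=0$. A global vector field with a double zero has divergence zero.

A \emph{model} is a smooth projective surface $S$, with a birational map to $\PP^2$, on which $X$ appears as a smooth curve $\Gamma$. The sheaf $\cL_S=\cO_S(-K_S-\Gamma)$ restricts to $T_\Gamma$ by adjunction. Let $\cM_S$ be the kernel of the resulting surjection $\cL_S\to\mathcal S$ of sheaves of $\k$-vector spaces, and put $W(S)=H^1(S,\cM_S)^*$. There is an exact sequence
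\begin{equation}\label{exact}
H^0(\cL_S)\to\k\to H^1(\cM_S)\to H^1(\cL_S)\to0.
\end{equation}

Let $\pi\colon S'\to S$ be the blowup of a point $Q$. Then $R^1\pi_*\cL_{S'}=0$, and $\pi_*\cL_{S'}$ is $\cL_S$ if $Q\in\Gamma$ and $\mathcal I_Q\cL_S$ otherwise. It follows that $R^1\pi_*\cM_{S'}=0$, and that $\cM_S/\pi_*\cM_{S'}$ is respectively $0$ or $\cL_S|_Q$. We get a natural injection $W(S)\to W(S')$, which is bijective if $Q\in\Gamma$. The group $\Dec(X)$ acts on the direct limit $W$ of the spaces $W(S)$ over all models.

\emph{The line.} Let $S_0$ be the blowup of the cusp, with exceptional curve $E$. Then $\cL_{S_0}=\cO(E)$ and $E$ is tangent to $\Gamma$. By \eqref{exact}, $W_0=W(S_0)$ is a line.

An elementary map of type $(1,1,1)$ preserves $W_0$, since on $S_0$ both it and its inverse are resolved by blowing up points of $\Gamma$.

Let $\phi$ be an elementary map of type $(2,1,0)$, with smooth base point $p$. The line which $\phi$ contracts to the cusp cuts out a divisor $p+2t$ on $X$, so $p$ is the flex, with parameter $0$. The same holds for $\phi^{-1}$. Thus $\phi$ is an automorphism of the model $S_1=\PP^1\times\PP^1$ obtained by projecting from the cusp and the flex. The system $|\cL_{S_1}|$ is the pencil of lines through the flex, all of whose members are tangent to $\Gamma$. By \eqref{exact}, $W(S_1)$ is a line. It equals $W_0$, because the blowup of $S_0$ at the flex dominates $S_1$. So $\El(X)$ preserves $W_0$.

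\emph{The line moves.} Any $\psi\in\Phi_X$ makes $(\PP^2,C)$ into a model. Here $\cL=\cO(1)$ and $H^0(\cL)=H^0(T_C)$ contains $t\partial_t$, which has divergence $1$. So $H^1(\cM)=0$. If $S_Z$ is the blowup of a finite set $Z\subset\PP^2\setminus C$, we therefore have an injection
\[ W(S_Z)\hookrightarrow\bigoplus_{Q\in Z}(\cL|_Q)^*, \]
compatible with enlarging $Z$. In particular $W(S_Z)\cap W(S_{Z'})=0$ when $Z$ and $Z'$ are disjoint.

If $Z$ consists of the two base points of $\psi$ outside $C$, then $\psi$ identifies $W(S_Z)$ with $W_0$. Indeed, these two models have a common blowup with centres on $\Gamma$. Choose $\psi,\psi'\in\Phi_X$ with disjoint sets $Z,Z'$. Then $\psi'\psi^{-1}$ moves $W_0$.
\end{proof}

\section{A generating set for $\Dec(C)$}\label{conicSection}

From now on $\ch\k=0$. We call the elements $t\mapsto\lambda t^{\pm1}$ of $\PGL_2(\k)$ \emph{monomial}. They form a maximal subgroup. Indeed, a larger subgroup contains two maximal tori, hence a Borel subgroup, and the monomial maps lie in no Borel subgroup.

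\subsection{A group of de Jonqui\`eres maps}\label{JSection}

Consider the ring
\[ \Lambda=\ZZ[\k^\times]/(1+[-1]), \]
with the involution $\overline{[a]}=[1/a]$. The elements $[a]-1$ generate a maximal ideal $\fm$ of index $2$. Let $J$ be the group of affine maps of $\Lambda$ of the form
\[ E\mapsto[\lambda]E+D\quad\text{or}\quad E\mapsto[\lambda]\overline E+D,\qquad\lambda\in\k^\times,\ D\in\fm. \]

We realise $J$ inside $\Dec(C)$. In the chart $z=1$, put $x=t^2$ and $w=(y-t)/(y+t)$. This presents $\PP^2$ birationally as the quotient of the $(t,w)$-plane by $(t,w)\mapsto(-t,1/w)$, and $C$ as the image of $w=0$. For $D=\sum n_a[a]\in\fm$, set
\[ \rho_D(t)=\prod\Big(\frac{t-a}{t+a}\Big)^{n_a}. \]
The two maps above act by $(t,w)\mapsto(t',\rho_D(t')w)$, where $t'=\lambda t$ and $t'=\lambda/t$ respectively.

This action preserves the ruling of $\FF_1$, the blowup of $R=(0:1:0)$. An element $g\in J$ sends the section $\Sigma_E=\{w=\rho_E(t)\}$, for $E\in\fm$, to $\Sigma_{g(E)}$. The section $\Sigma_0$ is the exceptional curve, and $\Sigma_{[a]+[b]}$ is the line through $a,b\in C$.

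Translation by $[a]+[b]$ is given by
\[ (x,y)\mapsto\Big(x,\frac{(x+ab)y+(a+b)x}{(a+b)y+x+ab}\Big). \]
For $a\neq\pm b$ this is an elementary quadratic map with base points $R,-a,-b$. Consequently the involutions
\[ \iota_{a,b}(E)=[a]+[b]-E,\qquad h_{a,b}(E)=[a]+[b]-[ab]\overline E \]
are then elementary quadratic maps with base points $R,a,b$. They act on $C$ by $t\mapsto-t$ and $t\mapsto-ab/t$. The map $h_{a,b}$ preserves the pencil of lines through $a$, and likewise that through $b$.

\subsection{The generators}

Let $T\simeq\G_m$ consist of the maps $g_\lambda(E)=[\lambda](E-1)+1$. Put $\theta(E)=\overline E$ and $N=T\cup T\theta$. The coset $T\theta$ consists of the maps $h_{1,b}$. Let $s\in\Aut(\PP^2,C)$ be the involution $t\mapsto\frac12-t$, that is
\[ s(x,y)=\big(x-y+\tfrac14,\ \tfrac12-y\big). \]

\begin{proposition}\label{generators}
$\Dec(C)=\langle\,N,\,s\,\rangle$.
\end{proposition}

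We need an integral form of a very special case of the irreducibility of the Steinberg representation, due to Putman--Snowden~\cite{PS}. In characteristic zero it has a short direct proof.

\begin{lemma}\label{steinberg}
A $\PGL_2(\k)$-invariant subgroup of $\k(u)^\times$ which contains a function with a simple zero is the whole of $\k(u)^\times$.
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the group of divisors of its elements. It contains a divisor $(\infty)-\sum_{i=1}^rn_i(a_i)$ with $\sum n_i=1$. Identify the divisors on $\mathbb A^1$ with the group ring of $(\k,+)$, writing $\xi^a$ for $(a)$. Those lying in $\mathcal D$ form an ideal. By scaling and translating, this ideal contains $(\xi^b-1)F_j$ for all $b\in\k$ and integers $j\geq1$, where $F_j=\sum n_i\xi^{ja_i}$.

The $F_j$ satisfy the linear recurrence with characteristic polynomial $\prod(Z-\xi^{a_i})$, whose constant term is a unit. So $F_0=1$ lies in the ideal $(F_1,\ldots,F_r)$, and $\xi^b-1\in\mathcal D$. Hence $\mathcal D$ contains every divisor of degree zero. The subgroup now contains some function $cu$, and so every constant $\lambda=c\lambda u/cu$.
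\end{proof}

\begin{proof}[Proof of Proposition~\ref{generators}]
Let $P\in C$ be the point $1$, and let $J_P\subset\Dec(C)$ be the stabiliser of the pencil of lines through $P$. We show that $G=\langle N,s\rangle\cap J_P$ is equal to $J_P$.

Let $u=(x-y)/(y-1)$ be the parameter of the second point in which a line through $P$ meets $C$. In the birational coordinates $(u,x)$ the conic is $x=u^2$, and $N$ consists of the maps $(\lambda u^{\pm1},\lambda^2x^{\pm1})$. With $\eta=1/(x-u^2)$, the group $J_P$ consists of all maps
\[ (u,\eta)\mapsto\big(\gamma(u),\ m(u)\eta+r(u)\big),\qquad\gamma\in\PGL_2,\ m\in\k(u)^\times,\ r\in\k(u). \]
We call $m$ the \emph{multiplier}.

Since $s(P)$ is the point $-\frac12$, the map $h=s\,h_{1,-1/2}\,s$ belongs to $G$. Put
\[ \sigma=u-\tfrac12,\qquad x'=x-y+\tfrac14,\qquad\eta'=\frac1{x'-\sigma^2}=\frac{1+u}{u}\,\eta. \]
Then $h$ acts by $\sigma\mapsto1/(2\sigma)$ and $x'\mapsto1/(4x')$, so that
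\begin{equation}\label{hFormula}
u\mapsto\gamma(u)=\frac{2u+1}{4u-2},\qquad\eta'\mapsto-4\sigma^4\eta'-4\sigma^2.
\end{equation}
Its multiplier is $m(u)=-4\sigma^4(u+1)(2u+1)/\big(u(6u-1)\big)$. As $\gamma$ is not monomial, $G$ surjects onto $\PGL_2$. Let $G_0$ be the kernel.

The element $\nu\in N$ with $\nu(u)=-1/(4u)$ has multiplier $n(u)=-16u^4$, and it commutes with $\gamma$ on the $u$-line. So $(h\nu)^2$ lies in $G_0$, with multiplier
\[ n(u)\,m(\nu u)\,n(\gamma\nu u)\,m(\gamma u). \]
At $u=\frac16$ the four arguments are $\frac16,-\frac32,\frac14,-1$, so this function has a simple zero there. By Lemma~\ref{steinberg}, every multiplier occurs in $G_0$. The translations $\eta\mapsto\eta+r$ in $G_0$ therefore form a $\k(u)$-subspace of $\k(u)$.

Suppose that this subspace is zero. Then $G_0$ is abelian and fixes a unique section $\eta=\eta_0(u)$, which must be $G$-invariant. The only $N$-invariant section other than $C$ is $x=-u^2$, that is $\eta'=-(1+u)/(2u^3)$. By \eqref{hFormula} its image under $h$ has a pole at $\gamma(0)=-\frac12$, so it is not invariant. Hence $G_0$ contains all translations and $G=J_P$.

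Now $\langle N,s\rangle$ contains the stabilisers of $P$ and $s(P)$ in $\Aut(\PP^2,C)$, and so the whole of $\Aut(\PP^2,C)$. An elementary quadratic map in $\Dec(C)$ has a base point on $C$, so it lies in $J_P$ after composing on both sides with elements of $\Aut(\PP^2,C)$. We conclude by Theorem~\ref{conicTheorem}.
\end{proof}

\subsection{Proof of Theorem~\ref{twoTheorem}}

The map $\psi=(1:u:ux)$ is quadratic, with base points $P$, $R$ and $R'=(1:1:0)$. It sends $C$ to the cuspidal cubic $X=\{(1:t:t^3)\}$. It conjugates $T$ to $\Aut(\PP^2,X)$ and $\theta$ to the standard quadratic involution. The map $s$ exchanges $R$ and $R'$, and no three of $P,s(P),R,R'$ are collinear. So $\psi s\psi^{-1}$ is also an elementary quadratic map, and Proposition~\ref{generators} gives the first claim.

Let $c$ be the cusp. A quadratic map in $\Dec(X)$ fixes $\ell-e_c$ if $c$ is one of its base points, and fixes $e_c$ otherwise. The group $\Aut(\PP^2,X)$ fixes both classes, so Lemma~\ref{noClass} gives the second claim. \qed

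\section{The decomposition group of a quartic with two cusps}\label{quarticSection}

Parametrise a rational quartic with at least two cusps so that two of them are at $t=0,\infty$. The line joining them and one further line through each give the parametrisation $(t^4-ut^3:t^2:1-vt)$, with $(u,v)\neq(0,0)$. After inverting and rescaling $t$ we may assume that $u=1$. The quartic is then
\[ Z_v=\psi_v(C),\qquad\psi_v=\big(x(x-y):xz:z(z-vy)\big),\qquad v\in\k. \]
The base points of $\psi_v$ are $R$, $R'=(1:1:0)$ and $R''=(0:1:v)$. For $v=0$ we understand $R''$ as the point of $\Sigma_0\subset\FF_1$ over $x=0$.

The curve $Z_0$ has singularities $A_2+A_4$. For $v\neq0$ there are two ordinary cusps and a third double point at $vt^2-vt+1=0$, which is a node unless $v=4$.

In this section we fix $v\neq4$ and put $H=\psi_v^{-1}\El(Z_v)\psi_v$. We show that $H$ contains $s$ and $N$. By Proposition~\ref{generators}, this proves the `if' part of Theorem~\ref{mainTheorem}.

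\subsection{Quadratic maps preserving $Z_v$}

Projection from $R$ and $R'$ gives coordinates $(x,\,x-y+\frac14)$ on $\PP^1\times\PP^1$, which are exchanged by $s$. The map $\psi_v$ is the projection from the point $(0,x_0)$, where $x_0=\frac14-\frac1v\in\PP^1$. Since $x_0\neq0$, the points $(0,x_0)$ and $(x_0,0)$ lie on no common ruling. So $\psi_vs\psi_v^{-1}$ is an elementary quadratic map, and $s\in H$.

Every element of $J$ is a local isomorphism of $\FF_1$ along the fibres $z=0$ and $x=0$. Let $\pi=(\pi_1,\pi_2)\colon\Lambda\to\k\times\k$ be the ring homomorphism $[a]\mapsto(a,1/a)$. The section $\Sigma_E$ meets these two fibres at $(\pi_1(E):1:0)$ and $(0:1:\pi_2(E))$. So $g\in J$ preserves $\{R',R''\}$ exactly when its induced affine action on $\k\times\k$ fixes $(1,v)$. For $h_{a,b}$ this says
\begin{equation}\label{chord}
a+b=1+v\,ab.
\end{equation}

By a \emph{link} of a ruled surface we mean the blowup of a point followed by the contraction of its fibre. On $\FF_1$, the map $\psi_v$ consists of links at $R'$ and $R''$, leading to a new $\FF_1$. If \eqref{chord} holds and $a\neq\pm b$, then $h_{a,b}$ acts on the new $\FF_1$ by two links, at $a$ and $b$. These points are off the new negative section unless they are roots of $vt^2-vt+1$. Two such links give an elementary quadratic map. Thus:
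\begin{equation}\label{family}
\begin{gathered}
h_{a,b}\in H\ \text{ if \eqref{chord} holds, $a\neq\pm b$,}\\
\text{and neither $a$ nor $b$ is a root of $vt^2-vt+1$.}
\end{gathered}
\end{equation}

For $v=1$ this gives $h_{1,b}\in H$ for all but finitely many $b$, so $N\subset H$ and we are done. Assume from now on that $v\neq1$. Then \eqref{chord} reads $b=M(a)$, for the non-monomial involution
\[ M(a)=\frac{1-a}{1-va}, \]
and \eqref{family} applies to all but finitely many $a$. The function $aM(a)$ is not constant. So for each $\lambda\in\k^\times$, some product of two of these involutions has the form $E\mapsto[\lambda]E+D$. It follows that
\[ I=\{D\in\fm\mid\text{translation by $D$ belongs to $H$}\} \]
is an ideal of $\Lambda$ with $\overline I=I$.

\begin{lemma}\label{mismatch}
Neither $\pi_1$ nor $\pi_2$ vanishes on $I$.
\end{lemma}

\begin{proof}
Some product of two involutions \eqref{family} has the form $E\mapsto D_0-E$, and $\pi(D_0)=(2,2v)$ since it fixes $(1,v)$. We will find $\iota_{a,b}\in H$ with $a+b=2$ and $v\,ab\neq1$. Then $[a]+[b]-D_0\in I$ is not killed by $\pi_2$, and its conjugate is not killed by $\pi_1$.

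\emph{The case $v\notin\{\frac23,\frac{10}3,\pm2\}$.} Take
\[ a+b=2,\qquad ab=p=\frac{3v-10}{4v-8}. \]
Then $p\neq0,1,\frac34$, so $a,b$ are distinct and different from $0,\frac12$. Also $vp-1=(3v-2)(v-4)/(4v-8)\neq0$.

The base points of $\psi_vs$ are $R,R',s(R'')$. The last two lie on the tangent line $\Sigma=\Sigma_{2[1/2]}$, which becomes the negative section after the links at these points. The point $s(R'')$ lies over $x=x_0$, and is infinitely near to $R'$ if $v=0$. The involution $\iota_{a,b}$ fixes $R'$, and we claim that it fixes $s(R'')$.

The $w$-coordinates of $\iota_{a,b}(\Sigma)$ and $\Sigma$ have ratio $f(t)/f(-t)$, where $f(t)=(t^2-2t+p)(t+\frac12)^4$. The polynomials $f(t)$ and $f(-t)$ are coprime, and
\[ f(t)-f(-t)=t\big((4p-5)t^2+p-\tfrac14\big). \]
If $v\neq0$ this vanishes at $t^2=x_0$. So $x_0\neq a^2,b^2$, and the two sections meet at $s(R'')$. If $v=0$ then $4p=5$, and the two sections are tangent at $R'$. This proves the claim.

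As $a,b\notin\Sigma$, the argument for \eqref{family} shows that $\psi_vs$ conjugates $\iota_{a,b}$ to an elementary quadratic map. Thus $s\,\iota_{a,b}\,s\in H$, and so $\iota_{a,b}\in H$.

\emph{The case $v\in\{\frac23,\frac{10}3,\pm2\}$.} Let $\alpha+\beta=\frac12$ and $\alpha\beta=-\frac1{2v}$. Then \eqref{family} gives $h=h_{\alpha,\beta}\in H$, its conditions failing only for $v=-8$ and $v=\frac92$. The linear involution $\kappa\colon t\mapsto1/(vt)$ fixes $R$ and exchanges $R',R''$, so it also lies in $H$.

Since $s$ exchanges $\alpha$ and $\beta$, the base points of $hs$ are $\alpha,\beta,R'$. So $hsh$ is quadratic, with base points $\alpha$, $\beta$ and $h(R')=R''$. Its conjugate $(s\kappa)hsh(s\kappa)^{-1}$ has base points $a=\frac12+2\alpha$, $b=\frac12+2\beta$ and $R$, and it acts on $C$ by $t\mapsto-t$. A quadratic element of $\Dec(C)$ is determined by its base points and its action on $C$, so this conjugate is $\iota_{a,b}$. Here $a+b=2$ and $v\,ab=\frac34v-2\neq0,1$.
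\end{proof}

\subsection{Characters of $\k^\times$}

A prime ideal of $\Lambda/I$ gives a character of $\k^\times$. We control these characters by the following rigidity statement, which is in the spirit of Hua's theorem on field homomorphisms and of Borel--Tits~\cite{BT}.

Let $F$ be a field and $\chi\colon\k^\times\to F^\times$ a nontrivial homomorphism. Call $g\in\PGL_2(\k)$ \emph{compatible} with $\chi$ if there is $g'\in\PGL_2(F)$ such that $\chi(g(a))=g'(\chi(a))$ for all but finitely many $a$.

\begin{lemma}\label{rigidity}
If some non-monomial element is compatible with $\chi$, then $\chi$ or $1/\chi$ extends to a field embedding.
\end{lemma}

\begin{proof}
We may take $F$ algebraically closed. The image of $\chi$ is divisible, hence infinite, so $g'$ is determined by $g$. The compatible elements form a group containing the monomial ones, which is therefore $\PGL_2(\k)$. This group is simple, so the homomorphism $g\mapsto g'$ is injective.

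The affine group of $\k$ is solvable and has no proper subgroup of finite index. So the Zariski closure of its image is connected and solvable, and it contains the diagonal torus. After replacing $\chi$ by $1/\chi$ if necessary, this image consists of affine maps.

Translations are commutators, so translation by $b$ is sent to translation by some $j(b)$. The function $j$ is additive and injective, and $j(\lambda b)=\chi(\lambda)j(b)$. Hence $\chi=j/j(1)$ is additive.
\end{proof}

Put $A=\Lambda/I$. For each $\lambda$, the group $H$ contains a map
\[ E\mapsto[\lambda](E-1)+1+\delta(\lambda), \]
where $\delta(\lambda)$ is well defined in $\fm/I\subset A$. We have $\delta(\lambda\mu)=\delta(\lambda)+[\lambda]\delta(\mu)$, and $g_\lambda\in H$ if and only if $\delta(\lambda)=0$.

\begin{lemma}\label{local}
For every prime $\fp\neq\fm/I$ of $A$, all $\delta(\lambda)$ vanish in $A_\fp$.
\end{lemma}

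\begin{proof}
Let $F$ be the residue field of $A_\fp$ and let $\chi(a)$ be the image of $[a]$ in $F$. This character is nontrivial. If $\chi$ or $1/\chi$ were a field embedding, then $\pi_1$ or $\pi_2$ would vanish on $I$. So by Lemmas~\ref{mismatch} \& \ref{rigidity}, only monomial elements are compatible with $\chi$.

Choose $\lambda_0$ with $\chi(\lambda_0)\neq1$. The involution of $A$ extends to $A'=A[([\lambda_0]-1)^{-1}]$, so $H\cap J$ acts on $A'$. Its normal subgroup of maps $E\mapsto[\lambda]E+D$ acts through the abelian group $\k^\times$, and $\lambda_0$ has a unique fixed point $c\in A'$. Hence all of $H\cap J$ fixes $c$. It suffices to prove that $c=1$ in $A_\fp$.

Put $\epsilon=1-c\overline c$. For all but finitely many $a$, with $b=M(a)$, the equation $h_{a,b}(c)=c$ gives
\begin{equation}\label{relation}
[a]+[b]=c+\overline c\,[a][b],\qquad([a]-c)([b]-c)=\epsilon\,[a][b].
\end{equation}

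\emph{Step 1: $\epsilon$ is not a unit of $A_\fp$.} Otherwise the first equation expresses $\chi(b)$ as an invertible M\"obius function of $\chi(a)$, and $M$ is compatible. It follows that $c$ is a unit.

\emph{Step 2: $\epsilon=0$ in $A_\fp$.} Suppose not, and work in $B=A_\fp/\epsilon\fp A_\fp$. Here $\epsilon^2=0$ and $\epsilon B\simeq F$. Set
\[ \xi(a)=\frac{\chi(a)}{\chi(a)-c}\in\PP^1(F). \]
For those $a$ to which \eqref{relation} applies, its second equation shows that $[M(a)]\in c+\epsilon B$ if and only if $\xi(a)\neq\infty$. In that case
\[ [M(a)]=c\,\big(1+\epsilon\,\xi(a)\big). \]
This case occurs for infinitely many $a$. Taking ratios, we find infinitely many $\lambda$ with $[\lambda]\in1+\epsilon B$.

If $[\lambda]=1+\epsilon f$ with $f\in F$, then $\xi\big(M(\lambda M(a))\big)=\xi(a)+f$ for all but finitely many $a$, including those with $\xi(a)=\infty$. So $a\mapsto M(\lambda M(a))$ is compatible. But $M$ is not monomial, so this map is monomial for only finitely many $\lambda$, a contradiction.

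\emph{Step 3: $c=1$.} The affine group of $\k$ is solvable, hence amenable. So there is a finitely additive probability measure, defined on all subsets of $\k$, which is invariant under affine maps. Finite sets have measure zero. So do the fibres of $\chi$, as each has infinitely many disjoint dilates.

By Step 2 and \eqref{relation}, we have $[M(a)]=c$ in $A_\fp$ for all $a$ outside a finite set and one fibre of $\chi$. With $r=1/a-v$ we have $M(a)=(r+v-1)/r$. Therefore
\[ \Big[\frac{r+e}{r}\Big]=c\quad\text{for almost all }r\in\k \]
when $e=v-1$. By rescaling $r$, the same holds for each $e\neq0$. The identity $\frac{r+2}{r}=\frac{r+2}{r+1}\cdot\frac{r+1}{r}$ now gives $c=c^2$, so $c=1$.
\end{proof}

\subsection{Proof that $N\subset H$}

\emph{The torus $T$.} By Lemma~\ref{local}, the annihilator of $\delta(\lambda)$ lies in no prime other than $\fm/I$. So it contains a power of the ideal $(2,[\lambda]-1)$. For large $n$, depending on $\lambda$, we get
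\[ \delta(\lambda^{2^n})=\prod_{i<n}\big(1+[\lambda]^{2^i}\big)\cdot\delta(\lambda)=0. \]
Thus $T\cap H$ is uncountable if $\k$ is.

Let $V_n$ be the set of $\lambda$ for which $\psi_vg_\lambda\psi_v^{-1}$ is a product of $n$ elementary quadratic maps in $\Dec(Z_v)$. By Chevalley's theorem $V_n$ is constructible, and its formation commutes with algebraically closed extensions of $\k$. Over an uncountable extension some $V_n$ is infinite, hence cofinite. Then $V_{2n}$ is the whole multiplicative group, over the extension and so also over $\k$. This shows that $T\subset H$.

\emph{The coset $T\theta$.} Choose $h_{a,b}\in H$ as in \eqref{family}, with $a$ a root of unity of odd order $n$. We have
\[ h_{a,b}(E)=h_{1,ab}(E)-D,\qquad D=(1-[a])(1-[b]). \]
Conjugating $T\subset H$ by $h_{a,b}$ shows that $([\lambda]-1)D\in I$ for all $\lambda$. So $\fm D\subset I$, and in particular $2D\in I$. Since $(1+[a]+\cdots+[a]^{n-1})D=0$, we also have $nD\in\fm D\subset I$. Hence $D\in I$ and $h_{1,ab}\in H$.

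Thus $N\subset H$, and $\Dec(Z_v)=\El(Z_v)$ for all $v\neq4$. \qed

\section{Other curves of higher degree}\label{higherSection}

We now prove the `only if' part of Theorem~\ref{mainTheorem}. Let $X$ have degree $d\geq4$, and suppose that $\Dec(X)=\El(X)$ is not finitely generated. By a \emph{self-map} we mean an elementary quadratic map in $\Dec(X)$.

\begin{lemma}\label{necessary}
Suppose that $X$ is rectifiable.
\begin{enumerate}
\item Some self-map has a base point outside $X$.
\item If $p\in X$ has multiplicity $m>d/2$, then some self-map does not have $p$ as a base point. In particular $m\leq2d/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The adjoint class $(d-3)\ell-\sum(m_p-1)e_p$, summed over the proper and infinitely near points of $X$, is nonzero. It equals $K_S+\widetilde X$ on any surface $S$ which resolves $X$ by blowing up points on its successive strict transforms. So it is fixed by linear maps and by self-maps with all base points on $X$. Lemma~\ref{noClass} gives (1).

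In (2), every other point has multiplicity $\leq d-m<m$. So the pencil of lines through $p$ is preserved by linear maps and by self-maps with a base point at $p$. By Lemma~\ref{noClass} there is another self-map, and its type gives $d\leq3(d-m)$.
\end{proof}

A curve with a point of multiplicity $d-1$ is rectifiable, so $X$ has no such point.

\begin{lemma}
The group $\Aut(\PP^2,X)$ is finite.
\end{lemma}

\begin{proof}
Otherwise $X$ is an orbit closure of $\G_a$ or $\G_m$. Orbits of $\G_a$ have degree $\leq2$, so $X=V(x^ay^b-z^d)$ with $a+b=d$ and $a>b\geq2$ coprime. A monomial Cremona map rectifies this curve. Its two singular points have multiplicities $a$ and $b$. Lemma~\ref{necessary}(2) then gives $a+b\leq b+2$, a contradiction.
\end{proof}

It follows that there are infinitely many self-maps, but only finitely many with given base points.

\subsection{Self-maps with two singular base points}

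\begin{lemma}\label{twoSingular}
Only finitely many self-maps have two or more singular points of $X$ as base points.
\end{lemma}

\begin{proof}
Suppose not. Then infinitely many self-maps share two singular base points $p_1,p_2$, and send the pencils through them to the same two pencils. Their third base points have multiplicity $\mu\in\{0,1\}$.

Projection from $p_1,p_2$ sends $X$ birationally to a curve $Y\subset\PP^1\times\PP^1$, of degree $\geq2$ over each factor. The quotients of our self-maps give infinitely many elements of $\PGL_2\times\PGL_2$ preserving $Y$. Orbits of $\G_a$ have bidegree at most $(1,1)$, so in suitable coordinates
\[ Y=\{(t^a,t^b)\},\qquad a>b\geq2\text{ coprime}. \]
In particular $X$ is rectifiable. It is the projection of $Y$ from a point $q=(x_0,y_0)$ of multiplicity $\mu$ on $Y$. Thus $d=a+b-\mu$, and the fibres $x=x_0$ and $y=y_0$ are contracted to $p_1$ and $p_2$, with multiplicities $a-\mu$ and $b-\mu$. The other singular points of $X$ are those of the two cusps $c_0,c_\infty$ of $Y$ which lie off these fibres. They have multiplicity $b$.

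In each case below we take a self-map $\phi$ supplied by Lemma~\ref{necessary}, and let $g\in\PGL_2$ be its action on $t$. We show that $g$ is monomial and that its extension to $\PP^1\times\PP^1$ fixes $q$. Then $\phi$ agrees on $X$ with a linear map. This is impossible, as the fixed points of a quadratic map lie on a cubic.

Write $\Pi_p$ for the linear series on the $t$-line given by projection from $p$. The map $g$ takes the series of the base points of $\phi$ to those of the base points of $\phi^{-1}$.

\emph{The case $\mu=0$.} Take $\phi$ without a base point at $p_1$. Its type has entries in $\{b,1,0\}$ and sum $a+b>2b$. As $a\neq2b$, the type is $(b,b,1)$ and $a=b+1$. By B\'ezout's theorem $p_1$ lies on no contracted line. So $\phi$ is a local isomorphism at $p_1$ and fixes it, and $g$ preserves the set $\{t^a=x_0\}$. After rescaling and inverting $t$, either $x_0=1$ and $y_0\in\k$, or $x_0=0$.

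Suppose that $x_0=1$. The stabiliser of the set of $a$-th roots of unity is dihedral, so $g(t)=\zeta t^{\pm1}$ with $\zeta^a=1$. The series of $p_2,c_\infty,c_0$ are spanned by $t^a-1$ and respectively $1$, $t^b-y_0$, $t(t^b-y_0)$. The last occurs only if $y_0\neq0$. On the $a$-th roots of unity these three polynomials restrict to the functions
\[ 1,\qquad t^{-1}-y_0,\qquad1-y_0t. \]
The map $g$ must take one of the nonconstant functions which occur to a multiple of one of them. The functions $1,t,t^{-1}$ are independent, since $a\geq3$. So if $y_0=0$ then $g(t)=\zeta t$. If $y_0\neq0$ then $g$ is the identity, or $g(t)=\zeta/t$ with $\zeta y_0^2=1$. In each case $q$ is fixed.

Suppose that $x_0=0$. Since $X$ has two points of multiplicity $b$, we may take $y_0=1$. The map $g$ fixes $0$ and permutes $\Pi_{p_2}=\langle t^a,1\rangle$ and $\Pi_{c_\infty}=\langle t^a,t^b-1\rangle$. The first series has two members supported at a single point and the second has only one, so each is preserved. Hence $g(t)=\lambda t$ with $\lambda^b=1$, and $q$ is fixed.

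\emph{The case $\mu=1$, $a\geq b+2$.} Whenever $\mu=1$ we may take $q=(1,1)$, and $b\geq3$ because $p_2$ is singular. The multiplicities of $p_1,p_2,c_0,c_\infty$ are $a-1,b-1,b,b$. We must show that $g(t)=t^{\pm1}$.

Here $a-1>d/2$, so we take $\phi$ without a base point at $p_1$. Its type has sum $a+b-1>2b$, and $a\neq2b$. So the type is $(b,b,1)$ and $a=b+2$. Hence $g$ permutes the series of $c_\infty$ and $c_0$, which are given by
\[ f=\frac{t^a-1}{t^b-1}\quad\text{and}\quad\frac f{t^2}. \]
Both functions ramify at $0$ and $\infty$. They have no other common ramification point, because their zeros and poles in $\k^\times$ are simple and their ratio is unramified there. So $g$ is monomial. As before $\phi$ is a local isomorphism fixing $p_1$, so $g$ preserves the set of $a$-th roots of unity other than $1$. It follows that $g(t)=t^{\pm1}$.

\emph{The case $\mu=1$, $a=b+1$.} Now $d=2b$, and Lemma~\ref{necessary}(1) supplies $\phi$ of type $(b,b,0)$. With $e=1+t+\cdots+t^b$, the series of the three points of multiplicity $b$ are
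\[ \Pi_{p_1}=\langle1,t^b\rangle,\qquad\Pi_{c_\infty}=\langle t^b,e\rangle,\qquad\Pi_{c_0}=\langle1,e\rangle. \]
The map $g$ takes two of them to two of them, so it preserves $V=\langle1,t^b,e\rangle$.

If $(t+r)^b\in V$ with $r\neq0$, then comparing coefficients gives $r=2/(b-1)$, and also $r=3/(b-2)$ if $b\geq4$. So for $b\geq4$ the only $b$-th powers in $V$ are $1$ and $t^b$, up to scalars. Then $g$ is monomial, and it preserves $V$ only if $g(t)=t^{\pm1}$.

For $b=3$ the cubes in $V$ are $t^3$, $1$ and $-(t+1)^3$, and $g$ permutes them up to a common scalar. In this basis our three series are the kernels of the functionals $(0,0,1)$, $(0,1,2)$ and $(1,0,2)$. A permutation of coordinates taking two of these to multiples of two of these fixes the last coordinate. So again $g(t)=t^{\pm1}$.
\end{proof}

\subsection{Self-maps with one singular base point}

By Lemma~\ref{twoSingular} there are infinitely many self-maps $\phi$ of type $(d-2,1,1)$. We may assume that they share their singular base point $p$, and that their inverses share theirs, $p'$.

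Let $X^p\subset\FF_1$ be the strict transform of $X$ on the blowup of $p$. It has arithmetic genus $d-2\geq2$, and the ruling makes it a double cover of $\PP^1$. Write $f$ for the class of a fibre. Each $\phi$ consists of links at two smooth points $P,Q$ of $X^p$ in different fibres. It induces an isomorphism of double covers $g\colon X^p\to X^{p'}$ with
\begin{equation}\label{picard}
g^*\ell\sim\ell+f-P-Q.
\end{equation}

The divisor $P+Q$ does not move. Otherwise it would define, together with $f$, a birational morphism from $X^p$ to a curve of bidegree at most $(2,2)$, whose arithmetic genus is at most $1$. So $g$ determines $\{P,Q\}$, and infinitely many $g$ occur.

The double cover $X^p\to\PP^1$ therefore has infinitely many automorphisms. Its normalisation must be $t\mapsto t^2$, the automorphisms are monomial, and the singular points of $X^p$ can only be cusps at $t=0,\infty$. A de Jonqui\`eres map sends $X$ to a curve $y^2=F(x)$ with $F$ squarefree, and $\deg F\leq2$ as $X$ is rational. So $X$ is rectifiable.

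\begin{lemma}
We have $d=4$.
\end{lemma}

\begin{proof}
If $d\geq5$, then Lemma~\ref{necessary}(2) gives a self-map without a base point at $p$. There are at most two other singular points, and they are double points. So $d=5$, both are present, and $p'=p$. We may assume that $X^p$ has an $A_2$ point at $t=0$ and an $A_4$ point at $t=\infty$. Then each $g$ has the form $t\mapsto t/\lambda$.

The completed local rings at these points are $\k[[t^2,t^3]]$ and $\k[[t^{-2},t^{-5}]]$. By expanding logarithms, we see that the class on $X^p$ of a divisor $\sum n_i(t_i)$ supported on $\k^\times$ determines, and is determined by, its degree and the sums $\sum n_it_i^j$ for $j=-1,1,3$. These sums vanish for $f$. Let $u_j$ be their values for $\ell$, and let $a,b$ be the parameters of $P,Q$. By \eqref{picard},
\[ a^j+b^j=(1-\lambda^j)u_j,\qquad j=-1,1,3. \]
Since $a+b\neq0$, we have $\lambda\neq1$, $u_{\pm1}\neq0$ and $ab=-\lambda u_1/u_{-1}$. The equation for $j=3$ becomes
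\[ (1-\lambda)^2u_1^3+3\lambda u_1^2/u_{-1}=(1+\lambda+\lambda^2)u_3. \]
This holds for infinitely many $\lambda$, so $u_3=u_1^3$ and $u_{-1}=1/u_1$. In other words $\ell\sim2f+(u_1)$. But $h^0(X^p,\ell)=3$ by Riemann--Roch, and $h^0(X^p,2f)\geq3$. So $|\ell|$ has a base point, which is absurd.
\end{proof}

\subsection{Proof of Theorem~\ref{mainTheorem}}

We are left with a quartic $X$ for which $X^p$ has singularities $2A_2$ or $A_4$. The exceptional curve has intersection number $2$ with $X^p$. So the singularities of $X$ are
\[ A_1+2A_2,\qquad A_2+A_4,\qquad A_6,\qquad A_1+A_4\qquad\text{or}\qquad3A_2. \]
The first two cases satisfy $\Dec(X)=\El(X)$ by \S~\ref{quarticSection}. We exclude the other three.

\emph{The case $A_6$.} Every self-map has a base point at the unique singular point. So $\El(X)$ preserves the pencil of lines through it, contradicting Lemma~\ref{noClass}.

\emph{The case $A_1+A_4$.} Let $c$ be the double point infinitely near to the $A_4$ point. It is the only proper or infinitely near point at which the strict transform of $X$ has an $A_2$ singularity. It is not a base point of any self-map. So $\El(X)$ fixes $e_c$, again contradicting Lemma~\ref{noClass}.

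\emph{The case $3A_2$.} Projection from any two cusps gives a cuspidal curve of bidegree $(2,2)$ in $\PP^1\times\PP^1$. Each ruling has exactly one fibre tangent to this curve at a smooth point, and $X$ is recovered by projecting from the intersection of these two fibres. A self-map of type $(2,2,0)$ would be an isomorphism between two such models. It would match their centres of projection, and so be linear. Hence no such self-map exists, contradicting Lemma~\ref{necessary}(1). \qed

\end{document}
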